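\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sg}{\mathsf{g}}
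\newcommand{\mah}{\mathsf{m}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}

\title{Entropy of convolutions for algebraic $\Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_f$ be the compact group, with its shift action of $\Z^d$, defined by an irreducible integer Laurent polynomial $f$ in $d$ variables. We prove that, for every invariant measure $\mu$ of positive entropy, the entropy of the convolution powers $\mu^{*n}$ tends to the logarithmic Mahler measure of $f$, which is its largest possible value. This extends to $\Z^d$-actions the theorem of Lindenstrauss, Meiri and Peres on convolution powers on the circle. Neither expansiveness nor ergodicity is assumed. The proof combines a central limit theorem for entropy rates of random fields with a stability estimate, which is applied to a perturbation built from an analogue of a Pisot number in the function field of $f$. As applications, convolution with $\mu$ strictly increases every non-maximal entropy, and the iterated sumsets of a closed invariant set of positive entropy have asymptotically full entropy.
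\end{abstract}

\noindent{\bf MSC Classification (2020):} 37A35, 37A44, 60B15, 94A17.

\section{Introduction}

This paper deals with sums of independent stationary random solutions $\omega:\Z^d\to\T=\R/\Z$ of a linear equation with integer coefficients,
\begin{equation}\label{eq main}
(f\omega)(m):=\sum_{m'\in\Z^d}f_{m'}\,\omega(m+m')=0,\qquad m\in\Z^d .
\end{equation}
Here $f=\sum f_m z^m$ is a non-zero element of $\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$.

\begin{Definition}(Principal algebraic action)
We denote by $X_f$ the compact group of solutions of \eqref{eq main}, on which $\Z^d$ acts by shifts, and by $\nu_f$ its Haar measure. For a shift-invariant probability measure $\mu$ on $X_f$, $h(\mu)$ is the entropy of the $\Z^d$-action, and $\mu^{*n}$ is the law of the sum of $n$ independent samples of $\mu$.
\end{Definition}

Lind, Schmidt and Ward \cite{LSW} proved that
\begin{equation}\label{eq LSW}
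\max_\mu h(\mu)=h(\nu_f)=\htop(X_f)=\mah(f):=\int_{\T^d}\log|f(e^{2\pi i\theta})|\ud\theta .
\end{equation}
They also showed that the groups $X_f$ with $f$ irreducible are the building blocks which carry the entropy of $\Z^d$-actions of finite entropy by automorphisms of compact abelian groups. We refer to \cite{Sch} for this theory.

The growth of entropy under convolution was studied by Lindenstrauss, Meiri and Peres \cite{LMP} for the map $x\mapsto px$ of the circle, whose natural extension is $X_{z-p}$. Their Convolution Theorem implies that $h(\mu^{*n})\to\log p$ for every ergodic $\mu$ of positive entropy. This is much stronger than weak convergence to Haar measure, because entropy is not lower semicontinuous. Hochman \cite{Hoc1,Hoc2} later described the entropy of repeated convolutions of arbitrary measures on a Euclidean space. For automorphisms of tori and solenoids, Einsiedler and Lindenstrauss \cite{EL} used the product formula to relate the entropy carried by different unstable directions.

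These results concern spaces of finite dimension. When $d\ge2$ and $f$ is not a monomial, $X_f$ has infinite dimension. The expansion rates of a single shift then typically form a continuum, which may reach $1$. As far as we know, it has remained open whether the convolution theorem holds for these groups. We show that it does.

\begin{Theorem}\label{th main}
Let $d\ge1$, let $f$ be irreducible in $\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$, and let $\mu$ be an invariant probability measure on $X_f$ with $h(\mu)>0$. Then
\[
\lim_{n\to\infty}h(\mu^{*n})=\mah(f).
\]
\end{Theorem}

\begin{Remark}
(i) Neither assumption can be dropped. If $h(\mu)=0$, then $h(\mu^{*n})=0$. If $f=f_1f_2$ with $\mah(f_1),\mah(f_2)>0$, then $\nu_{f_1}$ is an idempotent measure on $X_f$ of intermediate entropy.

(ii) The contribution of this paper is the case $d\ge2$. On the circle, \cite{LMP} also covers convolutions of different measures. We only consider powers of one measure, we obtain no rate, and we do not identify the limit for reducible $f$.
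\end{Remark}

The proof singles out one coordinate as time, and observes the sum of $n$ samples through Gaussian noise, conditionally on the past. We first identify the limit in $n$ of the entropy of this observation over a fixed time span. Superadditivity carries the estimate over to arbitrarily long time spans. As a result, the sum is stable: adding a suitable independent perturbation barely changes its entropy. Irreducibility is then used to find such a perturbation whose law, on a late time slab, is exactly Haar measure.

Conditioning long blocks on the past, and using limit theorems in finite groups, is the strategy of \cite{LMP}. The use of the central limit theorem for the entropy of convolutions comes from \cite{Hoc1}. Real and $p$-adic directions are treated together in \cite{EL}. We also add a vanishing amount of side information, a device familiar in information theory, see e.g.\ \cite{Mon}.

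Section 2 contains the limit theorem for general random fields. In Section 3, we derive the stability estimate on $X_f$ and prove Theorem \ref{th main}. Section 4 gives applications, and ends with the construction of the perturbation.

\paragraph{Notations}
Shannon entropy and mutual information are written $H$ and $I$. For a stationary field, $h(\cdot\,|\cG)$ is its entropy per site relative to an invariant $\sigma$-algebra $\cG$. We set $\mmse(V|\cA)=\E|V-\E[V|\cA]|^2$.

We fix $D\ge1$ and put $R=\Z[x_1^{\pm1},\dots,x_D^{\pm1}]$. The letter $W$ always denotes the cube $[0,N)^D\cap\Z^D$, and limits in $W$ mean $N\to\infty$. The past $W^-$ is the union of the cubes $W+Ns$ with $s$ lexicographically negative. Restriction to a set is indicated by a subscript. When we take $n$ independent copies of the whole probability space, they are indexed by a superscript $(i)$, and $\cG^n$ is the product of the copies of $\cG$. The constant $C$ never depends on $W$.

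\section{General convergence results}

This section does not involve the polynomial $f$. We compute the limiting entropy rate of sums of copies of a field which has a real part and a finite part.

\subsection{Definitions}

Besides the Abramov--Rokhlin formula \cite{WZ}, we use the following known facts.
\begin{itemize}
\item[(F1)] Let $U$ be a finitely generated $R$-module killed by a positive integer. Let $\len_pU$ be the length of its localisation at the prime ideal $pR$. The dual $\Z^D$-action has topological entropy $\sum_p\len_p(U)\log p$, see \cite{LSW}.
\item[(F2)] Let $\Sigma$ be an integrable non-negative matrix function on $\T^D$, and $\Sigma_W$ the associated block Toeplitz matrix. By Szeg\H{o}'s theorem \cite{Til},
\[
\frac1{2|W|}\log\det(1+\Sigma_W)\longrightarrow\sg(\Sigma):=\frac12\int\log\det(1+\Sigma(\theta))\ud\theta .
\]
\item[(F3)] For a given covariance of $(Y_1,Y_2)$, the Gaussian law maximises the differential entropy of $Y_1$, and that of $Y_1$ given $Y_2$.
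\item[(F4)] Let $Z$ be standard Gaussian and independent of $(V,\cA)$, and let $Y=\sqrt\epsilon\,V+Z$. The I-MMSE formula \cite{GSV} gives
\[
\tfrac\epsilon2\mmse(V|\cA,Y)\le I(V;Y|\cA)\le\tfrac\epsilon2\mmse(V|\cA).
\]
\end{itemize}

Let $\Z^D$ act on a standard probability space, and let $\cG$ be an invariant $\sigma$-algebra. We are given three stationary fields: $v$ is bounded with values in $\R^r$, $\eta$ takes values in a finite abelian group $B$, and $Z$ is i.i.d.\ standard Gaussian in $\R^r$, independent of $(v,\eta,\cG)$. The \emph{observation} is $O=(v+Z,\eta)$. For $n$ copies, we set
\[
\bar v=n^{-1/2}\sum v^{(i)},\quad \bar Z=n^{-1/2}\sum Z^{(i)},\quad \bar\eta=\sum\eta^{(i)},\quad \bar O=(\bar v+\bar Z,\bar\eta).
\]

We write $\sH(O_W|\cA)$ for the conditional entropy with respect to Lebesgue measure times counting measure, minus the differential entropy of $Z_W$. It obeys the chain rule and decreases under conditioning. If $Z_W$ is independent of $(v,\eta,\cA)$, it equals $I(v_W,\eta_W;O_W|\cA)$, so it lies in $[0,C|W|]$. Put
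\[
\sh(O|\cG)=\lim_W|W|^{-1}\sH(O_W|\cG),\qquad \cA_W=\cG\vee\sigma(O_{W^-}).
\]
As for finite-valued fields, the chain rule along the cubes $W+Ns$ gives
\begin{equation}\label{eq past}
\sH(O_W|\cA_W)=|W|\,\sh(O|\cG),\qquad\text{hence}\qquad I(O_W;O_{W^-}|\cG)=o(|W|).
\end{equation}

\begin{Definition}\label{de groups}
(i) For a submodule $U$ of the $R$-module of characters of $B^{\Z^D}$, $h(U)$ is the entropy, relative to $\cG$, of the factor generated by the variables $\gamma(\eta)$, $\gamma\in U$.

(ii) $P$ is the submodule of the characters $\gamma$ with $h(R\gamma)=0$, and $G\subset B^{\Z^D}$ is its annihilator.

(iii) $K_W$ is the group of the characters $\gamma$ of $B^W$ such that $\gamma(\eta)$ is $\cA_W$-measurable.
\end{Definition}

\begin{Lemma}\label{le clt}
Fix $W$ and let $\Sigma'_W=\E\,\mathrm{Cov}(v_W|\cA_W)$. Almost surely, the law of $(\bar v_W,\bar\eta_W)$ given $\cA_W^n$ converges weakly, after a translation, to the product of $N(0,\Sigma'_W)$ and the uniform law on $K_W^\perp$.
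\end{Lemma}

\begin{proof}
Subtract from each $v^{(i)}_W$ its conditional mean, and from each $\eta_W^{(i)}$ an atom of its conditional law. The summands are conditionally independent, and their conditional laws are i.i.d. Consider the Fourier transform of the sum at a real frequency and a character $\gamma$ of $B^W$.

If $\gamma\in K_W$, it is trivial on the summands. The law of large numbers for the conditional covariances and Lindeberg's theorem give the Gaussian limit.

If $\gamma\notin K_W$, there is $c>0$ such that infinitely many of the conditional laws of the $\eta_W^{(i)}$ have a Fourier coefficient at $\gamma$ of modulus at most $1-c$. The real part changes each factor by $O(n^{-1/2})$, and all factors have modulus at most one. So the product tends to zero.
\end{proof}

\subsection{The finite part}

Characters of zero entropy turn out to account, to exponential order, for those which can be predicted from the past of a large cube.

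\begin{Proposition}\label{pr finite}
We have $\limsup_W|W|^{-1}\log|K_W|\le\log|B|-\htop(G)$.
\end{Proposition}

\begin{proof}
1. We show that there is $\epsilon_0>0$ such that $h(R\gamma)\le\epsilon_0$ implies $\gamma\in P$.

Let $\len=\sum_p\len_p$, and let $l$ be the length of the full character module. If $U\subset U'$ have the same length, the dual of $U'/U$ has zero topological entropy by (F1). Hence $h(U)=h(U')$.

Let $U_\epsilon$ be generated by the $\gamma$ with $h(R\gamma)\le\epsilon$. Choosing greedily, we find at most $l$ of them which generate a submodule of the same length. Thus $h(U_\epsilon)\le l\epsilon$. The integer $\len U_\epsilon$ is constant on some interval $(0,\epsilon_0]$, and then so is $h(U_\epsilon)$. Therefore $h(U_{\epsilon_0})=0$.

2. Put $\delta=\log|B|-\sup_nh(\bar\eta|\cG^n)$. We have
\[
|W|\,h(\bar\eta|\cG^n)=H(\bar\eta_W|\cG^n,\bar\eta_{W^-})\ge H(\bar\eta_W|\cA_W^n),
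\]
and the last term tends to $\log|K_W^\perp|$ by Lemma \ref{le clt}. So $\log|K_W|\ge\delta|W|$.

Call a sequence of groups $K$ of characters of $B^W$ \emph{negligible} if $H(K(\eta)|\cG)=o(|W|)$, where $K(\eta)=(\gamma(\eta))_{\gamma\in K}$. For every $n$,
\[
|W|\,h(\bar\eta|\cG^n)\le H(\bar\eta_W|\cG^n)\le nH(K(\eta)|\cG)+|W|\log|B|-\log|K| .
\]
So a negligible sequence satisfies $\log|K|\le(\delta+o(1))|W|$. The sequence $K_W$ is negligible by \eqref{eq past}. Hence $\log|K_W|=(\delta+o(1))|W|$.

3. Let $W'=[0,2N)^D$ and $K'=K_{W'}$. Let $K''$ be the translate of $K_W$ to the cube $[N,2N)^D$. The group $K'+K''$ is negligible on $W'$, so step 2 gives
\[
\log|K'\cap K''|=\log|K'|+\log|K''|-\log|K'+K''|\ge(\delta-o(1))|W| .
\]
Take $\gamma\in K'\cap K''$ and $s\in W$. The translate of $\gamma$ by $-s$ is supported in $W'$. It belongs to $K'$, because $(W')^--s\subset(W')^-$. It follows that
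\[
|W|\,h(R\gamma)\le H(K'(\eta)|\cG)=o(|W|).
\]
By step 1, $K'\cap K''\subset P$ for large $N$. So $G$ has at most $|B|^{|W|}/|K'\cap K''|$ patterns on a cube of side $N$. This gives $\htop(G)\le\log|B|-\delta$.
\end{proof}

\subsection{A limit theorem for entropy rates}

For the real part, we need that very noisy observations of $v$ are of no use in estimating it.

\begin{Theorem}\label{th rate}
Assume that
\begin{itemize}
\item[$(\mathbf{H})$] the field $v-\E[v|\cG]$ has a spectral density $\Sigma$, and
\[
\lim_{\epsilon\to0}\liminf_W|W|^{-1}\mmse(v_W\,|\,\cG,\sqrt\epsilon\,v_W+Z_W)=\mmse(v(0)|\cG).
\]
\end{itemize}
Then $\sh(\bar O|\cG^n)\le\sg(\Sigma)+\htop(G)$ for all $n$, and equality holds in the limit $n\to\infty$.
\end{Theorem}

\begin{proof}
1. Let $\zeta$ be an independent stationary field with $\zeta\in G$ almost surely. Since $P$ is finitely generated, the class of $\bar\eta+\zeta$ modulo $G$ has zero entropy relative to $\cG^n$. A coset of $G$ has as many patterns on $W$ as $G$. Hence
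\begin{equation}\label{eq coset}
h(\bar\eta+\zeta\,|\,\cG^n)\le\htop(G).
\end{equation}
The upper bound follows from the case $\zeta=0$, together with (F2) and (F3).

2.a By \eqref{eq past} applied to $\bar O$, we have $|W|\,\sh(\bar O|\cG^n)\ge\sH(\bar O_W|\cA_W^n)$. Mutual information is weakly lower semicontinuous. Lemma \ref{le clt} and Fatou's lemma therefore give
\begin{equation}\label{eq lower}
|W|\liminf_n\sh(\bar O|\cG^n)\ge\tfrac12\log\det(1+\Sigma'_W)+\log|K_W^\perp| .
\end{equation}

2.b For $\epsilon<1$, a vector $Y=\sqrt\epsilon\,v_W+Z'$, with $Z'$ standard Gaussian, can be produced from $O_W$ and independent noise. So, by \eqref{eq past},
\[
I(v_W;Y|\cG)-I(v_W;Y|\cA_W)=I(Y;O_{W^-}|\cG)=o(|W|).
\]
Then (F4) yields $\tr\Sigma'_W\ge\mmse(v_W|\cG,Y)-o(|W|)$. Letting $\epsilon\to0$ and using $(\mathbf H)$, we get $\tr(\Sigma_W-\Sigma'_W)=o(|W|)$. Since $0\le\Sigma'_W\le\Sigma_W$,
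\[
\log\det(1+\Sigma_W)-\log\det(1+\Sigma'_W)\le\tr(\Sigma_W-\Sigma'_W)=o(|W|).
\]
We conclude from \eqref{eq lower}, (F2) and Proposition \ref{pr finite}.
\end{proof}

\section{Principal actions}

From now on, $f$ and $\mu$ are as in Theorem \ref{th main}. We may assume $d\ge2$. Indeed, if $d=1$, we view $f$ as a polynomial in two variables and replace $\mu$ by $\mu^{\otimes\Z}$.

If $f$ is a monomial, then $X_f\cong(\Z/p)^{\Z^d}$ with $p$ prime. Apply Theorem \ref{th rate} with $D=d$, $v=0$ and $\cG$ trivial. We get $\htop(G)\ge h(\mu)>0$, so $\htop(G)=\log p$ by (F1), and this case is proved.

Otherwise, choose a primitive integer linear form with a unique maximum on the support of $f$. Take it as the last coordinate, and multiply $f$ by a unit. With $D=d-1$, we obtain
\[
f=ay^k+f_{k-1}y^{k-1}+\dots+f_0,\qquad k\ge1,\quad a\in\Z_{>0},\quad f_i\in R,\quad f_0\ne0 .
\]
Sites are written $(s,t)\in\Z^D\times\Z$, and $t$ numbers the \emph{rows}.

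\subsection{Real and finite parts of a sample}

By Gauss' lemma, $K=\Q(x)[y]/(f)$ is a field which contains the dual group $M=R[y^{\pm1}]/(f)$ of $X_f$. Inside $K$, we set
\[
L=\bigoplus_{0\le i<k}Ry^i,\qquad \cO=\bigoplus_{0\le i<k}R(ay)^i,\qquad M_T=\sum_{0\le t<T}Ry^t .
\]
The element $ay$ is a root of a monic polynomial of degree $k$ over $R$. Hence $\cO$ is a ring and
\begin{equation}\label{eq incl}
a^TM_T\subset\cO\subset L .
\end{equation}

A \emph{real solution} is a real array $v$ on the rows $t\ge t_0$ with $fv=0$. It is determined by its first $k$ rows, which are arbitrary. Its \emph{state} at time $t$ consists of the rows $t,\dots,t+k-1$, and evolves by the companion matrix $A$ of $f/a$. The ring $\cO[1/a]$ acts on real solutions.

Let $\cZ$ be the compact set of the pairs $(\theta,\lambda)\in\T^D\times\mathbb C$ with $f(e^{2\pi i\theta},\lambda)=0$. We equip it with the measure $\int\phi\ud\rho=\int\sum_\lambda\phi(\theta,\lambda)\ud\theta$. Elements of $\cO\otimes\R$ are continuous functions on $\cZ$. The discriminant of $f$ is not zero. So, for almost every $\theta$, the matrix $A(\theta)$ has $k$ distinct eigenvalues $\lambda$, with eigenvectors $(1,\lambda,\dots,\lambda^{k-1})$.

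Let $\omega$ have law $\mu$. Choose a finite partition $\cP$ of $\T$ into intervals, whose endpoints are not atoms of $\omega(0)$, such that the field $\cP(\omega)$ has positive entropy. Cutting $\T$ at one endpoint, lift $\omega$ to a stationary real field $w$ with $|w|\le1$. Then $fw$ is integer-valued, and
\[
e=(fw,\cP(\omega))
\]
is a finite-valued field with $h(e)>0$.

Let $v$ be the real solution on $t\ge0$ which agrees with $w$ on the rows $0,\dots,k-1$. Let $\eta=w-v \bmod 1$, extended by zero to $t<0$. Then $\eta\in X_f$, and $\omega=v+\eta$ on $t\ge0$. Since $f(w-v)=fw$,
\begin{equation}\label{eq meas}
\text{the rows $0,\dots,t+k-1$ of $w-v$ are functions of the rows $0,\dots,t-1$ of $e$,}
\end{equation}
and their entries lie in $a^{-t}\Z$.

\paragraph{The filtration.} Fix $\kappa>0$ with $\kappa^2<h(e)$. To each site $m\in\Z^d$, attach a standard Gaussian variable $Z(m)$ and a Brownian motion $b_\cdot(m)$, all independent of each other and of $\omega$. Define
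\begin{gather*}
\cE_\tau=\sigma\big(\tau'w+b_{\tau'}:\tau'\le\tau\big),\qquad
\cF_t=\sigma\big(\text{rows }<t\text{ of }e\text{ and of }\kappa w+Z\big),\\
\cG_t=\bigcap_{\tau>0}(\cF_t\vee\cE_\tau).
\end{gather*}
The $\cG_t$ are $\Z^D$-invariant and increasing, and they are time shifts of one another.

Let $\cN=\cE_{\kappa^2}\vee\sigma(\kappa w+Z)$. On any finite set of sites, the observations which generate $\cN$ carry information at most $\kappa^2$ per site about $\omega$. Approximating them by finite partitions, we get
\begin{equation}\label{eq h0}
h_0:=h(e|\cN)\ge h(e)-\kappa^2>0 .
\end{equation}

We regard the rows $0,\dots,T-1$ of $(\kappa v+Z,\eta)$ as an observation $O^T$ indexed by $\Z^D$, with $r=T$, $B=(a^{-T}\Z/\Z)^T$ and $\cG=\cG_0$. Let $G_T$ be the group given by Definition \ref{de groups}. From now on, $P\subset M$ is the $R$-module of the characters $\gamma$ of $X_f$ such that $\gamma(\eta)$ generates a $\Z^D$-factor of zero entropy relative to $\cG_0$. The dual of $G_T$ is then $M_T/(P\cap M_T)$. Finally, $\xi_t$ denotes the rows $t,\dots,t+k-1$ of $w$.

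\begin{Proposition}\label{pr structure}
(i) The field $\xi_0-\E[\xi_0|\cG_0]$ has a spectral density $S$, and $O^T$ satisfies $(\mathbf H)$.

(ii) For almost every $\theta$, the range of $S(\theta)$ is spanned by eigenvectors of $A(\theta)$.

(iii) We have $L\subset P$ and $y^{-1}P\subset P$.
\end{Proposition}

\begin{proof}
1.a Let $\phi=w(m)-\E[w(m)|\cG_0]$. Let $\Pi$ be the spectral projection of the $\Z^D$-action on a Lebesgue null set. It commutes with conditional expectations on invariant $\sigma$-algebras, and it kills $b_\tau(m)$. Since $\tau\phi+b_\tau(m)$ is $\cF_0\vee\cE_\tau$-measurable, so is $\Pi\phi$, for every $\tau$. Thus $\Pi\phi$ is both $\cG_0$-measurable and orthogonal to $L^2(\cG_0)$, so it vanishes. This proves the existence of $S$, and hence of a spectral density for the rows of $v-\E[v|\cG_0]$.

1.b The restriction $V$ of $\kappa v$ to $W\times[0,T)$ is a linear function of $w$, whose operator norm $C$ is bounded independently of $W$. The increment of the side information between $\tau$ and $2\tau$ gives $\sqrt\tau\,w$ plus white noise independent of $(\omega,\cG_0)$. Apply the linear map, divide by $C$, and add independent noise. We obtain $\sqrt\epsilon\,V+Z'$, with $\epsilon=\tau/C^2$ and $Z'$ standard Gaussian. Hence
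\[
\mmse(V|\cG_0,\sqrt\epsilon\,V+Z')\ge\mmse(V|\cF_0\vee\cE_{2\tau}).
\]
Divided by $|W|$, the right-hand side does not depend on $W$. Reverse martingale convergence gives $(\mathbf H)$.

2. The field $\xi_1-A\xi_0$ is a function of row $0$ of $fw$. So
\[
\xi_1-\E[\xi_1|\cG_1]=A(\xi_0-\E[\xi_0|\cG_1]).
\]
The left-hand side has spectral density $S$. The field in brackets has density at most $S$, because $\cG_0\subset\cG_1$. Thus $S\le ASA^*$. The range of $S$ is therefore contained in its image under $A$, and so equal to it. This gives (ii).

3. Since $\eta$ vanishes on the first $k$ rows, $L\subset P$. Let $\eta'$ be defined like $\eta$, but starting from row $1$. By \eqref{eq meas}, $\eta-\eta'$ is $\cF_1$-measurable. For $\gamma\in P$, the variable $\gamma(\eta')$ therefore generates a factor of zero entropy relative to $\cG_1$. Shifting back by one row gives $y^{-1}\gamma\in P$.
\end{proof}

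Let $\Lambda\subset\cZ$ be the set of the points whose eigenvector lies in the range of $S(\theta)$. We put
\[
E=\Lambda\cap\{|\lambda|>1\},\qquad\chi_\infty=\int_E\log|\lambda|\ud\rho .
\]
As $S(-\theta)=\overline{S(\theta)}$, the set $E$ is \emph{symmetric}, meaning invariant under $(\theta,\lambda)\mapsto(-\theta,\bar\lambda)$.

\subsection{Growth of the entropy in time}

Let $Q_T(\theta)$ be the Hermitian form which gives, at frequency $\theta$, the squared norm of the first $T$ rows of a solution in terms of its initial state. If that state has spectral density $S_1$, the Gaussian term of Theorem \ref{th rate} is
\[
g_T(S_1):=\frac12\int\log\det(1+\kappa^2Q_TS_1)\ud\theta .
\]
For $T\ge k$, we have $Q_T\le\sum_{t=0}^{T-k}(A^t)^*A^t\le kQ_T$. Hence, in the basis of eigenvectors,
\begin{equation}\label{eq diag}
Q_T\asymp\mathrm{diag}\big(q_T(\lambda)\big),\qquad A^tS(A^t)^*\asymp\mathrm{diag}\big(|\lambda|^{2t}\mathbf 1_\Lambda\big),
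\end{equation}
where $q_T(\lambda)=\sum_{t=0}^{T-k}|\lambda|^{2t}$. Here $\asymp$ means two-sided inequalities between Hermitian matrices, with constants depending on $\theta$ but not on $T$ or $t$. Since $\det(1+QS_1)$ is monotone in $Q$ and in $S_1$, using these diagonal matrices changes the integrand by $O_\theta(1)$. By dominated convergence,
\begin{equation}\label{eq chi inf}
g_T(S)/T\longrightarrow\chi_\infty .
\end{equation}

The Gaussian noise does not hide the values modulo one, because real solutions have few degrees of freedom.

\begin{Lemma}\label{le denoise}
Fix $\sigma>0$, an invariant measure $\mu^*$ on $X_f$, and a finite-valued function $e^*$ of finitely many coordinates which is continuous $\mu^*$-almost everywhere. Let $v^*$ be a random real solution, and assume that $\omega^*=v^*+\eta^*$ has the law of $\mu^*$ on the rows $[t_0,t_0+T)$. Let $F=W\times[t_0,t_0+T)$, and let $e^*_F$ be the values of $e^*$ at the shifts of $\omega^*$ by $F$. For standard Gaussian noise $Z^*$,
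\[
\limsup_W|F|^{-1}H\big(e^*_F\,\big|\,(\sigma v^*+Z^*)_F,\eta^*_F\big)\le\psi(T),
\]
where $\psi$ depends only on $(\sigma,\mu^*,e^*)$ and tends to $0$ as $T\to\infty$.
\end{Lemma}

\begin{proof}
The restrictions to $F$ of real solutions form a space of dimension at most $k(N+CT)^D$. Orthogonal projection on this space gives an estimate of $v^*_F$, hence of $\omega^*_F$. Its mean square error per site is at most $(k+o(1))/(\sigma^2T)$ as $N\to\infty$.

For all but a fraction $C/T+o(1)$ of the sites, the coordinates read by $e^*$ lie in $F$. At such a site, we evaluate $e^*$ at a point of $X_f$ which is nearest to the estimate on those coordinates. By Markov's inequality and the continuity assumption, the average probability of error tends to $0$ as $T\to\infty$. Fano's inequality gives the result.
\end{proof}

We set
\[
J_n(T)=\sh(\bar O^T|\cG_0^n),\qquad J(T)=g_T(S)+\htop(G_T).
\]

\begin{Proposition}\label{pr growth}
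(i) The ratio $J(T)/T$ has a limit $\chi\in(0,\infty)$.

(ii) For every $\epsilon>0$, there are $\ell$ and $n_0$ such that $J(T)-J_n(T)\le\epsilon T$ for all $n\ge n_0$ and all multiples $T$ of $\ell$.
\end{Proposition}

\begin{proof}
1. By \eqref{eq meas}, the rows $0,\dots,T-1$ of $(\kappa v+Z,\eta)$ are $\cG_T$-measurable. On the later rows, $(v,\eta)$ differs by a $\cG_T$-measurable array from the pair constructed starting from row $T$. The chain rule and stationarity give
\[
J_n(T+T')\ge J_n(T)+J_n(T').
\]
By Theorem \ref{th rate}, $J_n\le J$ and $J_n\to J$. So $J$ is superadditive, and $J(T)/T$ tends to $\chi:=\sup_TJ(T)/T$. Each module $M_{t+1}/M_t$ with $t\ge k$ is cyclic and killed by $a$, so $\htop(G_T)\le T\log a$. With \eqref{eq chi inf}, this shows that $\chi<\infty$.

2. Choose $\ell$, and then $n_0$, such that $J_n(\ell)\ge(\chi-\epsilon)\ell$ for $n\ge n_0$. If $\ell$ divides $T$, then $J_n(T)\ge(\chi-\epsilon)T\ge J(T)-\epsilon T$.

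3. Let $F=W\times[0,T)$. The $\sigma$-algebra $\cG_0$ is contained in the one generated by $\cN$ and the negative rows of $e$. The chain rule, in the lexicographic order which compares rows first, gives
\[
h_0|F|\le H(e_F|\cG_0)\le\sH(O^T_W|\cG_0)+H(e_F|O^T_W).
\]
By Lemma \ref{le denoise}, $h_0\le J_1(T)/T+\psi(T)$. Hence $\chi\ge h_0>0$, recalling \eqref{eq h0}.
\end{proof}

\subsection{Stability}

Fix $n$, $T$ and $T'$, and put
\[
F=W\times[0,T+T'),\qquad F'=W\times[T,T+T').
\]
Let $u$ be a bounded $\Z^D$-stationary real solution on $t\ge T$, whose centred initial state has spectral density $S'$. Let $\zeta$ be Haar distributed on $G_{T+T'}$. We take $u$, $\zeta$ and the $n$ copies independent. With $Y=\kappa\bar v+\bar Z$, the perturbed observation is
\[
\tilde O=\big((Y+\kappa n^{-1/2}u)_{F'},\,(\bar\eta+\zeta)_F\big).
\]

\begin{Proposition}\label{pr stab}
With $S_T=A^TS(A^T)^*$, we have
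\[
\limsup_W|W|^{-1}I(u,\zeta;\tilde O)\le J(T+T')-J_n(T+T')+g_{T'}(S_T+S')-g_{T'}(S_T).
\]
\end{Proposition}

\begin{proof}
By independence,
\[
I(u,\zeta;\tilde O)\le I(u,\zeta;\tilde O|\cG_0^n)=\sH(\tilde O|\cG_0^n)-\sH(Y_{F'},\bar\eta_F|\cG_0^n).
\]
By (F2), (F3) and \eqref{eq coset}, the first term is at most
\[
|W|\big(g_{T'}(S_T+S')+\htop(G_{T+T'})+o(1)\big).
\]
For the second term, the chain rule, (F2) and the conditional form of (F3) give
\begin{align*}
\sH(Y_{F'},\bar\eta_F|\cG_0^n)&\ge\sH(Y_F,\bar\eta_F|\cG_0^n)-\sH(Y_{F\setminus F'}|\cG_0^n,Y_{F'})\\
&\ge|W|\big(J_n(T+T')-g_{T+T'}(S)+g_{T'}(S_T)-o(1)\big).
\end{align*}
It remains to subtract.
\end{proof}

\subsection{Proof of Theorem \ref{th main}}

The perturbation is built from the powers of one element of $K$. Like a Pisot number, this element is large only at prescribed places.

\begin{Proposition}\label{pr pisot}
There is an integer $q\ge1$ with the following property. For every $\epsilon>0$, there are $T_1\ge1$ and a non-zero $\alpha\in\cO[1/a]$ such that, with $T_0=qT_1$:
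\begin{itemize}
\item[(i)] $\displaystyle\int_E\log^+\!\big(|\alpha||\lambda|^{-T_0}\big)\ud\rho+\int_{\cZ\setminus E}\log^+\!\big(|\alpha|\max(1,|\lambda|)^{T_1}\big)\ud\rho\le\epsilon T_1$;
\item[(ii)] for all large $j$, if $\gamma\in M_{jT_1}$ and $y^{jT_0}\gamma\in P$, then $\alpha^j\gamma\in L$.
\end{itemize}
\end{Proposition}

We prove this in Section \ref{se pisot}, and first deduce the theorem. Fix $\epsilon>0$. Take $\ell$ and $n\ge n_0$ from Proposition \ref{pr growth}, and $\alpha$, $T_0$, $T_1$ from Proposition \ref{pr pisot}. For a large multiple $j$ of $\ell$, set $T=jT_0$ and $T'=jT_1$. Let $u^0$ be the real solution on $t\ge T$ whose first $k$ rows have i.i.d.\ entries, uniform on $[0,1]$. We apply Proposition \ref{pr stab} to
\[
u=\alpha^ju^0,\qquad S'=\tfrac1{12}\,\alpha(A)^j(\alpha(A)^j)^* .
\]

1. \emph{On the rows $[T,T+T')$, the array $u+\zeta$ has the law of $\nu_f$.}

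Consider a character supported on these rows. Its class in $M$ is $y^T\gamma$ with $\gamma\in M_{T'}$. If $\gamma=0$, the character is trivial on $u$ and on $\zeta$. If $y^T\gamma\notin P$, the Fourier coefficient of $\zeta$ vanishes. In the remaining case, $\alpha^j\gamma$ is a non-zero element of $L$, by (ii) and because $K$ is a field. The value of the character at $u$ is $(\alpha^j\gamma u^0)(0,T)$. This is a non-trivial integer combination of independent uniform variables, so the Fourier coefficient of $u$ vanishes. In all cases we find the Fourier coefficient of $\nu_f$.

\medskip
2. \emph{The perturbation is hard to detect.}

By \eqref{eq diag}, the integrand of $g_{T'}(S_T+S')-g_{T'}(S_T)$ equals
\[
\frac12\sum_\lambda\log\Big(1+\frac{q_{T'}(\lambda)\,|\alpha|^{2j}}{1+q_{T'}(\lambda)\,|\lambda|^{2T}\mathbf 1_\Lambda}\Big)+O_\theta(1).
\]
On $E$, the fraction is at most $(|\alpha||\lambda|^{-T_0})^{2j}$. Elsewhere, it is at most $T'(|\alpha|\max(1,|\lambda|)^{T_1})^{2j}$. The integrand is also bounded by $\frac12\log\det(1+\kappa^2Q_{T'}S')\le Cj$, uniformly in $\theta$. Fatou's lemma and (i) give
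\[
g_{T'}(S_T+S')-g_{T'}(S_T)\le\epsilon T'+o(j).
\]
Propositions \ref{pr growth} and \ref{pr stab} now yield
\begin{equation}\label{eq info}
\limsup_j\limsup_W|F'|^{-1}I(u,\zeta;\tilde O)\le(q+2)\epsilon .
\end{equation}

3. \emph{Conclusion.}

Let $\omega_n=\sum\omega^{(i)}$, which has law $\mu^{*n}$. On the rows $[T,T+T')$, put
\[
\omega^*=\omega_n+u+\zeta=(\sqrt n\,\bar v+u)+(\bar\eta+\zeta).
\]
By step 1, $\omega^*$ has the law of $\nu_f$ there. Let $\cQ$ and $\cQ'$ be partitions of $\T$ into equal intervals. We have
\[
H(\cQ(\omega^*)_{F'})\le H(\cQ(\omega^*)_{F'}|u,\zeta)+I(u,\zeta;\tilde O)+H(\cQ(\omega^*)_{F'}|\tilde O).
\]
Divide by $|F'|$, and let $N\to\infty$ and then $j\to\infty$. The left-hand side tends to the entropy $h(\nu_f,\cQ)$ of the partition. The middle term on the right is bounded by \eqref{eq info}. The last term tends to zero by Lemma \ref{le denoise} with $\sigma=\kappa n^{-1/2}$, since the marginals of $\nu_f$ are uniform.

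For the first term on the right, $u$, $\zeta$ and $\cQ'(\omega_n)$ determine each entry of $\omega^*$ within $1/|\cQ'|$. So they determine its cell in $\cQ$, except with probability at most $2|\cQ|/|\cQ'|$. By Fano's inequality, this term contributes at most $h(\mu^{*n})$, plus a quantity which vanishes as $|\cQ'|\to\infty$.

Letting $|\cQ'|\to\infty$ and then $|\cQ|\to\infty$, we obtain
\[
h(\nu_f)\le h(\mu^{*n})+(q+2)\epsilon\qquad\text{for all }n\ge n_0 .
\]
Since $q$ does not depend on $\epsilon$, the theorem follows from \eqref{eq LSW}.\qed

\section{Illustration}

\subsection{Applications}

A first consequence is that convolution with a measure of positive entropy leaves the entropy unchanged only when it is already maximal.

\begin{Corollary}
Let $f$ be irreducible, and let $\mu$, $\nu$ be invariant measures on $X_f$ with $h(\mu)>0$ and $h(\nu)<\mah(f)$. Then $h(\nu*\mu)>h(\nu)$.
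\end{Corollary}

\begin{proof}
We follow Kaimanovich and Vershik \cite{KV}. Let $\omega_1,\omega_2,\omega_3$ be independent stationary fields in $X_f$. The factors $(\omega_1+\omega_2,\omega_3)$ and $(\omega_1+\omega_3,\omega_2)$ together generate the triple, and both contain its sum. By submodularity of entropy,
\[
h(\omega_1+\omega_2+\omega_3)-h(\omega_1+\omega_2)\le h(\omega_1+\omega_3)-h(\omega_1).
\]
Hence $h(\mu^{*n})\le h(\nu*\mu^{*n})\le h(\nu)+n\big(h(\nu*\mu)-h(\nu)\big)$. The left-hand side tends to $\mah(f)$, so the bracket is positive.
\end{proof}

The next result is the analogue, for copies of a single set, of Corollary 1.2 in \cite{LMP}.

\begin{Corollary}
Let $f$ be irreducible, and let $X\subset X_f$ be closed and invariant with $\htop(X)>0$. The topological entropy of the $n$-fold sumset $X+\dots+X$ tends to $\mah(f)$.
\end{Corollary}

\begin{proof}
By the variational principle, $X$ carries a measure $\mu$ of positive entropy. The sumset carries $\mu^{*n}$.
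\end{proof}

\begin{Example}(Harmonic model)
For $f=4-z_1-z_1^{-1}-z_2-z_2^{-1}$, $X_f$ is the group of $\T$-valued harmonic functions on $\Z^2$. This action is not expansive. Sums of independent copies of any stationary harmonic field of positive entropy have entropy tending to $\mah(f)=1.166\ldots$
\end{Example}

\subsection{Proof of Proposition \ref{pr pisot}}\label{se pisot}

By Proposition \ref{pr growth} (i) and \eqref{eq chi inf}, either $\chi_\infty>0$ or $\htop(G_T)\to\infty$. We use Minkowski's theorem in the first case and Dirichlet's box principle in the second, as in the classical constructions of Pisot numbers and of small integer polynomials.

\medskip
1. \emph{The case $\chi_\infty>0$.}

1.a Fix an integer $q$ so large that the bounded symmetric function
\[
\phi=\log\big(a\max(1,|\lambda|)\big)-q\,\mathbf 1_E\log|\lambda|
\]
has a negative integral.

Polynomials in $x^{\pm1},y$ are dense in $C(\cZ)$. Indeed, one can interpolate on each finite fibre, glue with a partition of unity in $\theta$, and approximate the coefficients by trigonometric polynomials. For a real symmetric function, the coefficients can be taken real.

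Approximate $\phi$ in $L^1(\rho)$ by a continuous symmetric function, and then approximate the exponential of the latter uniformly. We obtain $\beta\in\cO\otimes\R$, without zeros on $\cZ$, such that
\[
\int\big|\phi-\log|\beta|\big|\ud\rho\le\epsilon,\qquad 2c:=-\int\log|\beta|\ud\rho>0 .
\]

1.b Declare the basis $x^s(ay)^i$ of $\cO\otimes\R$ orthonormal, and let $V_N$ be the span of its elements with $|s|_\infty\le N$. Multiplication by $\beta$ is a convolution operator, which maps $V_N$ into $V_{N+C}$. Its matrix symbol has the eigenvalues $\beta(\theta,\lambda)$, so it is everywhere invertible. The singular values of its restriction to $V_N$ therefore lie in $[1/C,C]$. By (F2), applied after scaling, their product is $\exp(-(2c+o(1))(2N+1)^D)$.

Take $T_1$ large and $N=T_1^2$, and apply $\beta$ to $V_N$ successively $T_1$ times. Before each step, the current image has codimension $o(N^D)$ in some $V_{N'}$ with $N\le N'\le N+CT_1$. So each step multiplies volumes by at most $\exp(-c(2N+1)^D)$. By Minkowski's theorem, there is a non-zero $\alpha_0\in\cO\cap V_N$ with
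\[
\|\beta^{T_1}\alpha_0\|\le\sqrt{\dim V_N}\;e^{-cT_1/k}.
\]
The number of non-zero coordinates of $\beta^{T_1}\alpha_0$ is polynomial in $T_1$. Hence $|\beta^{T_1}\alpha_0|\le1$ on $\cZ$ for large $T_1$, and
\[
\int(\log|\alpha_0|+T_1\phi)^+\ud\rho\le\epsilon T_1 .
\]
This gives (i) for $\alpha=a^{T_1}\alpha_0$. Property (ii) follows from \eqref{eq incl}.

\medskip
2. \emph{The case $\htop(G_T)\to\infty$.}

For a prime $p$ dividing $a$, the Gauss absolute value on $\Q(x)$ is the one with valuation ring $R_{(p)}$ and $|p|=1/p$. We call \emph{places} the finitely many extensions $|\cdot|_\fq$ of these absolute values to $K$. Elements of $\cO$ have absolute value at most one at every place. The completion of $K$ at $p$ is the product $\prod_{\fq|p}K_\fq$.

2.a We show that there is a place $\fp$ such that $|y|_\fp>1$ and $P$ is bounded for $|\cdot|_\fp$.

By (F1), there is $p|a$ such that $\len_p\big(M_T/(P\cap M_T)\big)$ is unbounded. Let $\hat P\subset\prod_{\fq|p}K_\fq$ be the module generated by $P$ over the completion of $R_{(p)}$. Since $L\subset P$, this module is open, and the above lengths are unchanged by completion.

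A torsion-free module of finite rank over a complete discrete valuation ring is the direct sum of a vector space and a free module, see \cite{Kap}. So $\hat P$ is the sum of its largest vector subspace $U$ and a bounded module. By Proposition \ref{pr structure}, $y^{-1}U\subset U$. Since $y^{-1}$ generates $K$ over $\Q(x)$, the subspace $U$ is an ideal, that is, a product of some of the $K_\fq$.

Suppose that $U$ contained all the $K_\fq$ with $|y|_\fq>1$. Then $\bigcup_TM_T$ would be bounded modulo $U$, and the lengths would be bounded. So one of these fields, say $K_\fp$, is missing from $U$. This proves the claim.

2.b We construct a non-zero $\alpha_1\in\cO[1/a]$ such that $|a\alpha_1|<1$ on $\cZ$, and $|\alpha_1|_\fq\le1$ at all places $\fq\ne\fp$.

By weak approximation, there is $\pi\in K$ with $|\pi|_\fp=p$ and $|\pi|_\fq\le1$ at the other places above $p$. Multiplying by an element of $R\setminus pR$, we may assume that $\pi\in\cO[1/p]$. Then $|\pi|_\fq\le1$ at every place $\fq\neq\fp$.

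For $j$ large, consider the $p^{j^{2D+1}}$ polynomials $r\in R$ supported in a fixed cube of side $j^2$, with coefficients in $\{0,\dots,p^j-1\}$. The support of $\pi^j$ has diameter $O(j)$. So the products $r\pi^j$ involve a fixed set of at most $2kj^{2D}$ basis elements of $\cO$. Reduce their coordinates modulo one, and sort them into boxes of side $1/\lfloor p^{j/(3k)}\rfloor$. There are fewer boxes than polynomials.

Taking a difference, we find $o\in\cO$ and a non-zero $r$, with coefficients smaller than $p^j$ in modulus, such that all the coordinates of
\[
\alpha_1=r\pi^j-o
\]
are at most $1/\lfloor p^{j/(3k)}\rfloor$ in modulus, and at most $2kj^{2D}$ of them are non-zero. For large $j$, $\alpha_1$ satisfies the required bounds. It is not zero, because $|r|_\fp>p^{-j}$ gives $|r\pi^j|_\fp>1\ge|o|_\fp$.

2.c Let $\alpha$ be a power of $a\alpha_1$ so high that
\[
|\alpha|\max(1,|\lambda|)\le1\ \text{ on }\cZ,\qquad|\alpha|_\fq\max(1,|y|_\fq)<1\ \text{ for }\fq\ne\fp .
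\]
Take $T_1=1$, and choose $q$ with $|\alpha|_\fp<|y|_\fp^q$. None of these choices depends on $\epsilon$, and both integrals in (i) vanish.

Let $\gamma\in M_j$ with $y^{jq}\gamma\in P$. By step 2.a,
\[
|\alpha^j\gamma|_\fp\le C\big(|\alpha|_\fp|y|_\fp^{-q}\big)^j,\qquad
|\alpha^j\gamma|_\fq\le\big(|\alpha|_\fq\max(1,|y|_\fq)\big)^j\quad(\fq\ne\fp).
\]
These bounds tend to zero uniformly in $\gamma$. The coordinates of $\alpha^j\gamma$ in the basis $1,y,\dots,y^{k-1}$ belong to $R[1/a]$. By the equivalence of norms on the completions of $K$, for large $j$ their Gauss absolute values are at most one at every prime dividing $a$. So they belong to $R$, which proves (ii).\qed

\begin{thebibliography}{99}

\bibitem{EL} M. Einsiedler and E. Lindenstrauss, Rigidity properties for commuting automorphisms on tori and solenoids, \emph{Ergodic Theory Dynam. Systems} 42 (2022); arXiv:2101.11120.

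\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory} 51 (2005), 1261--1282.

\bibitem{Hoc1} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{Hoc2} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$, arXiv:1503.09043.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem{Kap} I. Kaplansky, \emph{Infinite Abelian Groups}, University of Michigan Press, 1954.

\bibitem{LSW} D. Lind, K. Schmidt and T. Ward, Mahler measure and entropy for commuting automorphisms of compact groups, \emph{Invent. Math.} 101 (1990), 593--629.

\bibitem{LMP} E. Lindenstrauss, D. Meiri and Y. Peres, Entropy of convolutions on the circle, \emph{Ann. of Math.} 149 (1999), 871--904.

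\bibitem{Mon} A. Montanari, Estimating random variables from random sparse observations, \emph{European Trans. Telecommunications} 19 (2008), 385--403.

\bibitem{Sch} K. Schmidt, \emph{Dynamical Systems of Algebraic Origin}, Birkh\"auser, 1995.

\bibitem{Til} P. Tilli, A note on the spectral distribution of Toeplitz matrices, \emph{Linear and Multilinear Algebra} 45 (1998), 147--159.

\bibitem{WZ} T. Ward and Q. Zhang, The Abramov--Rokhlin entropy addition formula for amenable group actions, \emph{Monatsh. Math.} 114 (1992), 317--329.

\end{thebibliography}

\end{document}
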